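\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\ket}[1]{|#1\rangle}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{Quantum-optical catalysis with a reusable photon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a single photon can be a catalyst in linear optics in the strict sense. For every superposition $\sum_{n\le N}c_n\ket n$ with $c_N\ne0$ and $N\ge4$, there is an input state from which linear optics, laser light and measurements cannot produce it, even approximately and with arbitrarily small probability. With one additional photon the superposition is heralded exactly, and the photon is recovered in every run, successful or not. If recovery is required only on success, every $N\ge2$ is reached from an input that by itself yields only displaced superpositions of $\ket0$ and $\ket1$. We also prove two limits. For inputs of bounded photon number, the case $N=1$ never needs a catalyst photon. No catalyst on finitely many modes can make coherent light nonclassical.
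\end{abstract}
\maketitle

\paragraph{Introduction}
Beam splitters and photodetectors cannot turn laser light into a nonclassical state. Ancillary single photons remove this restriction, and they are the basis of linear-optical quantum computation \cite{KLM}. Lvovsky and Mlynek \cite{LM} demonstrated the simplest instance. They mixed a weak coherent state with one photon on a beam splitter (BS) and conditioned on detecting a photon in one output. The other output then approximated the ``kitten'' $t\ket0+\alpha\ket1$. Since a photon both enters and leaves the BS, they called the effect quantum-optical catalysis.

That photon, however, is absorbed by the detector, and each run needs a new one. A catalyst in the sense of Jonathan and Plenio \cite{JP} must enable a transformation that is otherwise impossible and must be available again afterwards. In this Letter we ask whether a photon can meet both requirements within linear optics. We find that it can, with the same BS and detector at the core of the circuit. Moreover, the output can be an arbitrary superposition of finitely many Fock states.

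The mechanism is visible in a small example. Let four modes $z,y,w_1,w_2$ be in any mixture, with nonzero weights, of
\begin{equation}
\ket{2,1,1,1},\qquad\ket{1,0,1,0},\qquad\ket{1,1,0,1}.\label{ex}
\end{equation}
Call the first term the signal and the others noise. Mix mode $z$ with a borrowed photon on a balanced BS and count the photons in one output. Hong--Ou--Mandel interference \cite{HOM} forbids the result ``one'' for both noise terms. This result therefore heralds the pure signal. The photon in $w_1$ repays the loan, and the four remaining photons can be merged into $\ket4$. After any other result we count the second BS output and mode $y$. This reveals which term was present, and every term has a photon in $w_1$ or $w_2$. Thus {\it the loan is always repaid}.

One might try to use $w_1$ or $w_2$ in place of the borrowed photon. But each of them is sometimes empty. Making sure that one is occupied costs a photon and the filter costs another, which leaves three. We will prove that no protocol whatever approaches $\ket4$ without the loan. We will also show that the gain from one reusable photon can be made arbitrarily large, and identify two situations in which catalysis cannot help.

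The scheme of Ref.~\cite{LM} has been extended to multiphoton states \cite{Bartley,Eaton}, to arbitrary multimode states of bounded photon number \cite{Aralov}, and recently to optimal approximations of squeezed cat states \cite{Nauth}. In these schemes the catalyst photons are detected; see Ref.~\cite{Review} for a review. De Oliveira Junior {\it et al.} \cite{Cavity} obtained a reusable catalyst, but it is an atom with a nonlinear coupling to the field. For linear and Gaussian optics, the results on catalysts that we know of are negative. They concern source efficiency \cite{BL}, non-Gaussianity and Wigner negativity \cite{Chatterjee,Chakrabarty}, and the rebalancing of Fock states \cite{Li}. To our knowledge, no example of a returned and indispensable photon has been given. Our circuits use the Fock-state filter of Refs.~\cite{Sanaka,Resch}. Catalysis of mixed states was studied for entanglement by Eisert and Wilkens \cite{EW}.

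\paragraph{Theory}
We write a state of bounded photon number as a polynomial in creation operators acting on the vacuum, and we use the name of a mode for its creation operator. Annihilation operators are then partial derivatives. The {\it degree} of the state is its largest photon number, which is also its stellar rank \cite{Stellar}. Norms are those of Fock space.

A {\it protocol} is a finite sequence of the following steps, with feed-forward: adding modes in classical states, passive unitaries, displacements, arbitrary destructive measurements, and discarding modes. Its output may be conditioned on any set of outcomes. Yadin {\it et al.} \cite[Theorem 1]{Yadin} showed that every protocol has Kraus operators whose action on coherent states is
\begin{equation}
K\ket{\boldsymbol\alpha}=f(\boldsymbol\alpha)\ket{M\boldsymbol\alpha+\boldsymbol\beta},\qquad\|M\|\le1.\label{kraus}
\end{equation}
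Here the scalar function $f$, the matrix $M$ and the vector $\boldsymbol\beta$ depend on $K$. Every conditional output is a mixture, possibly continuous, of normalized states $K\rho K^\dagger$.

We call a state {\it attainable} from $\rho$ if it is a trace-norm limit of conditional outputs obtained from one copy of $\rho$. The success probabilities may tend to zero. Attainability is transitive, because the output of a fixed protocol depends continuously on its input wherever the success probability is nonzero. If a pure state is not attainable, its fidelity with all outputs is bounded away from 1.

For input modes $X_1,X_2,\dots$ put $\partial_\xi=\sum_i\xi_i\,\partial/\partial X_i$. Our bounds on uncatalyzed protocols all come from the following criterion.

\begin{lemma}
Let $\rho$ have bounded photon number and support $V$. Suppose there are $d\ge1$ and $C$ such that, for every unit vector $\xi$ and every $v\in V$,
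\begin{equation}
\partial_\xi^{\,d}v=\sum_{j=0}^{d-1}\partial_\xi^{\,j}v_j,\qquad v_j\in V,\quad\|v_j\|\le C\|v\|.\label{chain}
\end{equation}
(i) Every single-mode pure state attainable from $\rho$ is a displaced state of degree less than $d$. In particular, no state of degree $d$ or more is attainable.

(ii) Let $\rho_\epsilon\propto\epsilon^{\hat n}\rho\,\epsilon^{\hat n}$, where $\hat n$ is the total photon number. Every single-mode output obtained from $\rho_\epsilon$ is within $O(\epsilon)$ in trace norm of a mixture of displaced states of degree less than $d$, uniformly over protocols.
\end{lemma}

\begin{proof}
Let $b$ be the output annihilation operator and $\hat D$ the displacement operator. Put $K'=\hat D(-\beta)K$. By Eq.~(\ref{kraus}), $bK'=\kappa K'\partial_\xi$ for a unit vector $\xi$ and some $0\le\kappa\le1$. Hence
\begin{equation}
b^dK'v=\sum_{j<d}\kappa^{d-j}\,b^jK'v_j.\label{out}
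\end{equation}
If $V$ contains at most $n_0$ photons, then $b^{n_0+1}K'v=0$, so $K'V$ lies in a fixed finite-dimensional space. Normalize $K$ by $\Tr K\rho K^\dagger=1$. Since $\rho$ is invertible on $V$, the norm of $K'$ on $V$ is then bounded by a constant depending only on $\rho$.

(i) Let $\psi$ be attainable. Fidelity with a pure state is linear, so there is a sequence of single Kraus operators whose outputs have fidelity tending to 1. Their displacements $\beta$ are bounded, because $\langle\psi|\hat D(\beta)\ket n\to0$ as $|\beta|\to\infty$ for each $n\le n_0$. Pass to a subsequence along which $\beta$, $\kappa$, $K'|_V$ and the vectors $v_j$ for a basis of $V$ all converge.

In the limit, $K'V$ is spanned by $\phi=\hat D(-\beta)\psi$. Choose a basis vector with $K'v\ne0$. Equation (\ref{out}) shows that $b^d\phi$ is a linear combination of $\phi,\dots,b^{d-1}\phi$. If $\phi$ had degree at least $d$, these $d+1$ vectors would be nonzero and of distinct degrees, hence independent. So $\phi$ has degree less than $d$. The last assertion follows because a nonzero displacement of a polynomial state has unbounded photon number.

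(ii) The operator $K\epsilon^{\hat n}$, acting on $\rho$, satisfies the same relations with $\kappa\le\epsilon$. By Eq.~(\ref{out}), the output with its displacement removed has $\langle b^{\dagger d}b^d\rangle=O(\epsilon^2)$. Its probability of containing $d$ or more photons is therefore $O(\epsilon^2)$. Projecting out this component changes the state by $O(\epsilon)$.
\end{proof}

We now construct two families of inputs that satisfy Eq.~(\ref{chain}). In each case $\rho$ is any mixture, with positive weights, of one signal and a list of noise states.

{\it Family A} generalizes Eq.~(\ref{ex}). Fix a gain $G\ge1$ and put $k=G+1$ and $L=k(2^k-1)$. Assign a nonempty set $S(l)\subseteq\{1,\dots,k\}$ to each $l=0,\dots,L-1$, so that every nonempty set is used exactly $k$ times. For $N\ge L+3k-3$, the signal and the noise are the monomials
\begin{equation}
\begin{aligned}
X^s&=z^k\,y^{N+1-2k}\,w_1\cdots w_k,\\
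X^{v_l}&=z^{k-1}\,y^l\prod_{i\in S(l)}w_i,
\end{aligned}\label{famA}
\end{equation}
with exponent vectors $s$ and $v_l$. Put $d=N+1-G$. The signal has degree $|s|=d+G$, while $G<|v_l|\le L+2k-2<d$. Also $v_l\le s$ componentwise.

Write $\binom v\mu=\prod_i\binom{v_i}{\mu_i}$. We claim that there are numbers $\lambda_l$ with
\begin{equation}
\binom s\mu=\sum_l\lambda_l\binom{v_l}\mu\qquad\text{for all }|\mu|=G.\label{interp}
\end{equation}
Both sides vanish if some $\mu_{w_i}\ge2$. For the remaining $\mu$ it suffices to show that the matrix $\binom{v_l}\mu$ has independent columns. Suppose that $\sum_\mu\varphi_\mu\binom{v_l}\mu=0$ for all $l$. Consider the polynomial
\[
g(l,e)=\sum_\mu\varphi_\mu\binom{k-1}{\mu_z}\binom l{\mu_y}\prod_ie_i^{\mu_{w_i}} .
\]
For each nonzero $e\in\{0,1\}^k$, it has degree at most $k-1$ in $l$ and vanishes at $k$ values of $l$. It therefore vanishes for all $l$. As a polynomial in $e$ it has degree less than $k$, so its alternating sum over the cube $\{0,1\}^k$ is zero. Hence it also vanishes at $e=0$, and, being multilinear in $e$, it vanishes identically.

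The polynomials $\binom l{\mu_y}\prod_ie_i^{\mu_{w_i}}$ are independent. The index $\mu_z$ is fixed by the others, and $\binom{k-1}{\mu_z}\neq0$ because $\mu_z\le G$. Thus $\varphi=0$, which proves the claim.

Expanding $(X+\theta\xi)^v$ in $\theta$ gives
\[
\frac{\partial_\xi^{\,|v|-G}X^v}{(|v|-G)!}=\sum_{|\mu|=G}\binom v\mu\,\xi^{v-\mu}X^\mu .
\]
Together with Eq.~(\ref{interp}), this yields
\begin{equation}
\frac{\partial_\xi^{\,d}X^s}{d!}=\sum_l\lambda_l\,\xi^{s-v_l}\,\frac{\partial_\xi^{\,|v_l|-G}X^{v_l}}{(|v_l|-G)!}.\label{idA}
\end{equation}
The coefficients are bounded on the unit sphere, since $v_l\le s$. All derivatives on the right have order less than $d$, and $\partial_\xi^{\,d}$ annihilates the noise. So Eq.~(\ref{chain}) holds with $d=N+1-G$.

For $G=1$, two noise terms suffice for every $N\ge4$. Keep the signal of Eq.~(\ref{famA}) and take the noise to be $zw_1$ and $zy^{N-3}w_2$. Their degrees are less than $d=N$ and their exponent vectors add up to $s$. Hence Eqs.~(\ref{interp}) and (\ref{idA}) hold with both $\lambda_l$ equal to 1. The case $N=4$ is Eq.~(\ref{ex}).

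{\it Family B} has three modes $z,u,w$ and is defined for every $N\ge2$. Let $H_n$ be the space of homogeneous polynomials of degree $n$ in $z,u$ whose degree in $u$ is at most 2. For $n\ge1$ define a linear functional on $H_n$ by
\begin{equation}
\begin{gathered}
\tau_n(z^n)=n-1,\qquad\tau_n(uz^{n-1})=\sqrt2,\\
\tau_n(u^2z^{n-2})=0 .
\end{gathered}
\end{equation}
Its kernel is spanned by $h_n=\sqrt2z^n-(n-1)uz^{n-1}$ and, for $n\ge2$, by $u^2z^{n-2}$. The signal is $uz^Nw$. The noise states are $1$ and these kernel vectors for $1\le n\le N+1$, each multiplied by $1$ or by $w$.

We show that Eq.~(\ref{chain}) holds with $d=2$. Write $\partial_\xi=\partial'+\xi_w\partial_w$, where $\partial'=\xi_z\partial_z+\xi_u\partial_u$ and $\xi'=(\xi_z,\xi_u)$. For $v\in V$ we have $\partial_w^2v=0$, so
\begin{equation}
\partial_\xi^2v=\partial'(\partial'+2\xi_w\partial_w)v .\label{second}
\end{equation}
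If $\xi'=0$ there is nothing to prove. Otherwise Eq.~(\ref{second}) is a sum of terms $w^jR$, with $j\in\{0,1\}$, $R\in H_{n-1}$, $1\le n\le N+1$ and $\|R\|=O(|\xi'|\,\|v\|)$. The terms with $n=1$ already lie in $V$. For $n\ge2$, direct calculation gives
\begin{equation}
\begin{aligned}
\tau_{n-1}\big(\partial'(u^2z^{n-2})\big)&=2\sqrt2\,\xi_u,\\
\tau_{n-1}(\partial'h_n)&=-\sqrt2\,\xi_z-(n-1)(n-2)\,\xi_u .
\end{aligned}
\end{equation}
These two linear forms in $\xi'$ are independent. The functional $\tau_{n-1}\partial'$ on $\ker\tau_n$ therefore has norm at least a positive constant times $|\xi'|$. So there is $h\in\ker\tau_n$ with $\|h\|=O(\|v\|)$ and $R-\partial'h\in\ker\tau_{n-1}$. Then
\[
w^jR=\partial_\xi(w^jh)+\big[w^j(R-\partial'h)-\xi_w\partial_w(w^jh)\big].
\]
Both $w^jh$ and the bracket lie in $V$ and have norm $O(\|v\|)$, uniformly in $\xi$. This proves Eq.~(\ref{chain}).

\paragraph{Proposed apparatus}
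The catalytic protocols need only beam splitters, coherent states, photon-number-resolving detectors and switches, all taken to be ideal. Their common element is a BS that mixes mode $z$ with the catalyst photon in mode $c$:
\begin{equation}
z\to tx+rp,\qquad c\to rx-tp,\qquad t^2+r^2=1 .\label{bs}
\end{equation}
Detection of exactly one photon in $p$ gives
\begin{equation}
c\,z^n\ \longrightarrow\ t^{n-1}(nr^2-t^2)\,x^n .\label{filter}
\end{equation}

For family A, set $r^2=1/k$ and count the photons in $p$. There are three cases.

First, suppose the count is one. Expression (\ref{filter}) vanishes for $n=k-1$ but not for $n=k$, so this outcome heralds the signal. Its probability is $(1-1/k)^{k-1}/k^2$ times the weight of the signal. We switch the photon in $w_1$ into the catalyst mode. The other modes hold a pure Fock state of $N$ photons. A multiport merges them into $\ket N$ when all its other outputs register vacuum, which happens with nonzero probability.

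For any other count we also count mode $x$. The total in $p$ and $x$ is $k+1$ for the signal and $k$ for the noise. In the second case the total is $k+1$, and we take the photon from $w_1$. In the third case it is $k$. We then count mode $y$, which identifies the noise term, and take a photon from one of the modes $w_i$ that this term occupies.

In all three cases the catalyst mode ends in the pure state $\ket1$. It is therefore uncorrelated with the output and with the measurement record.

For family B, set $t=r=1/\sqrt2$ and mix $p$ with $u$ on a second balanced BS, $p\to(p_1+p_2)/\sqrt2$ and $u\to(p_1-p_2)/\sqrt2$. Condition on one photon in $p_1$ and none in $p_2$. This extracts the coefficient of $p_1$ after the substitutions
\[
z\to\frac x{\sqrt2}+\frac{p_1}2,\qquad c\to\frac x{\sqrt2}-\frac{p_1}2,\qquad u\to\frac{p_1}{\sqrt2}.
\]
For $h\in H_n$ with $n\ge1$, the result is
\begin{equation}
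c\,h\ \longrightarrow\ \tfrac12\,\tau_n(h)\,(x/\sqrt2)^n ,
\end{equation}
while $h=1$ leaves $x$ in the vacuum. Now subtract one photon from $x$ with a further BS and detector. This removes the vacuum term, so all noise states have been eliminated. The signal becomes a nonzero multiple of $x^Nw$, which is $\ket N\otimes\ket1$.

In both cases a final stage converts $\ket N$ into the desired superposition, without touching the returned photon. We use displaced photon subtraction, as in Ref.~\cite{FGC}. Tap the beam, mix the tapped light with a coherent state, and register the counts $(1,0)$. This applies $t^{\hat n}(\partial_x+\gamma)$, where $t<1$ is the amplitude transmission of the tap and $\gamma$ is arbitrary. Every polynomial $q$ factors into linear terms, so a sequence of such steps applies $q(\partial_x)$ followed by a known attenuation. As $q$ varies, $q(\partial_x)x^N$ runs through all polynomials of degree at most $N$. Any such state is thus heralded exactly, with nonzero probability.

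\paragraph{Results and discussion}
Combining the Lemma with these circuits gives our two main results.

\begin{theorem}
Let $G\ge1$ and $N\ge(G+1)(2^{G+1}+2)-3$, or let $G=1$ and $N\ge4$. There is a mixture $\rho$ of multimode Fock states with the following properties.

(i) No single-mode pure state of degree greater than $N-G$ is attainable from $\rho$.

(ii) For every single-mode pure state $\psi$ of degree at most $N$, some protocol acting on $\rho\otimes|1\rangle\langle1|$ heralds $\psi$ exactly, with nonzero probability. It returns the state $\ket1$ for every measurement outcome.
\end{theorem}

\begin{proof}
Take family A. Part (i) is the Lemma with $d=N+1-G$, and part (ii) is the first circuit.
\end{proof}

One photon can therefore serve an unlimited sequence of inputs, with the same success probability each time. For the mixture (\ref{ex}), it delivers the pure three-mode state $\ket{2,1,1}$ with probability $1/8$ times the weight of the signal. Without the photon this state is unattainable, since it could be merged into $\ket4$.

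\begin{theorem}
For every $N\ge2$ and $\delta>0$ there is a three-mode state $\rho$ with the following properties.

(i) No single-mode pure state of degree 2 or more is attainable from $\rho$. Every single-mode output is within $\delta$ in trace norm of a mixture of displaced kittens $\hat D(\beta)(c_0\ket0+c_1\ket1)$.

(ii) For every single-mode pure state $\psi$ of degree at most $N$, some protocol acting on $\rho\otimes|1\rangle\langle1|$ heralds $\psi\otimes\ket1$ exactly, with nonzero probability.
\end{theorem}

\begin{proof}
The signal and noise states of family B are homogeneous, so replacing $\rho$ by $\rho_\epsilon$ changes only their weights. Take $\epsilon$ small. Part (i) is the Lemma with $d=2$, and part (ii) is the second circuit.
\end{proof}

The separation is also large in terms of fidelity. With $\nu=|\beta|^2$, the fidelity of a displaced kitten with $\ket N$ is at most
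\[
\sum_{j=0,1}|\langle N|\hat D(\beta)\ket j|^2=e^{-\nu}\frac{\nu^N}{N!}\Big[1+\frac{(N-\nu)^2}\nu\Big].
\]
By Stirling's formula this is $O(N^{-1/2})$, uniformly in $\nu$. For large $N$ and small $\delta$, the catalyst thus raises the best heralded fidelity from nearly 0 to exactly 1.

The experiment of Ref.~\cite{LM} had a kitten as its output and a coherent state as its input. Neither feature can be kept.

\begin{theorem}
(a) Let $\rho$ have bounded photon number, and let $\psi$ be a single-mode pure state of finite degree at least 1. If $\psi\otimes\ket1$ is attainable from $\rho\otimes|1\rangle\langle1|$, then every kitten is attainable from $\rho$ alone.

(b) Let $\chi$ be any state of $m<\infty$ modes. If $\sigma\otimes\chi$ is attainable from $\chi$ and classical light, then $\sigma$ is classical, i.e., a limit of mixtures of coherent states.
\end{theorem}

\begin{proof}
(a) Suppose first that the support $V$ of $\rho$ is invariant under all partial derivatives. Write $\partial_\xi=\partial'+\xi_c\partial_c$, where $\partial'$ acts on the modes of $\rho$. For $v\in V$,
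\[
\partial_\xi^2(cv)=\partial_\xi(2c\,\partial'v)-c\,\partial'^2v .
\]
So $\rho\otimes|1\rangle\langle1|$ satisfies Eq.~(\ref{chain}) with $d=2$. But merging the two modes of $\psi\otimes\ket1$ gives a pure state of degree at least 2, contrary to the Lemma.

Hence $\partial_iV\not\subseteq V$ for some mode $i$. Choose a linear functional $\varphi$ on polynomials that vanishes on $V$ but not on $\partial_iV$. Tap mode $i$ into the output with amplitude $r$. Project the original modes onto the vector that represents $\varphi$, rescaled to compensate for the attenuation of mode $i$. With $e_i$ the $i$th unit vector, this maps each $v\in V$ to
\[
\varphi\big(v(X+rx\,e_i)\big)=r\,\varphi(\partial_iv)\,x+O(r^2).
\]
As $r\to0$ the output tends to $\ket1$, from which every kitten can be heralded.

(b) By iteration, $\sigma^{\otimes n}$ is attainable from $\chi$ for every $n$. Suppose that $\sigma$ is nonclassical. By the Hahn--Banach theorem there is a bounded Hermitian operator $W$ that has nonnegative mean in all classical states and satisfies $\Tr W\sigma<0$. Averaging $W$ over a sufficiently narrow Gaussian distribution of displacements preserves both properties. It also ensures that $\|\hat D^\dagger(\zeta)W\hat D(\zeta)-W\|\le\Lambda|\zeta|$ for some $\Lambda$.

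Consider the output $\omega$ of one Kraus operator, with marginals $\omega_1,\dots,\omega_n$ on the $n$ copies. Let $\Pi$ be the projector onto the range of $M$ in Eq.~(\ref{kraus}), so that $\Tr\Pi\le m$. The modes orthogonal to $\Pi$ are in a coherent state. Displace $\omega$ by a circular Gaussian random vector $\zeta$ with $\mathbb E\,\zeta\zeta^\dagger=\Pi$. On the modes selected by $\Pi$, this replaces the $P$ function by the Husimi function, as in Lee's definition of nonclassical depth \cite{Lee}. The resulting state is classical, and so are its marginals.

If $\zeta_i$ is the part of $\zeta$ that acts on copy $i$, it follows that $\Tr W\omega_i\ge-\Lambda\,\mathbb E|\zeta_i|$. Since $\sum_i\mathbb E|\zeta_i|^2\le m$, the Cauchy--Schwarz inequality gives
\[
\sum_{i=1}^n\Tr W\omega_i\ge-\Lambda\sqrt{nm}.
\]
This bound passes to mixtures and limits. Thus $n\Tr W\sigma\ge-\Lambda\sqrt{nm}$ for all $n$, which contradicts $\Tr W\sigma<0$.
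\end{proof}

Theorems 2 and 3(a) together give a complete classification for inputs of bounded photon number. {\it A nonvacuum single-mode pure state of finite degree can require a catalyst photon, returned on success, if and only if its degree is at least 2.} Theorem 3(a) also shows that the inputs of Theorem 2 are as weak as they can be, since any input that benefits from the photon must already yield kittens.

These results are theoretical and assume ideal components. The inputs are specially constructed. We have not optimized the success probabilities, which become very small for large $N$ or $G$ and for small $\delta$. The impossibility statements refer to one copy of $\rho$, because a second copy could be sacrificed to supply the photon. A similar link between catalysts and extra copies is known for entanglement \cite{Duan}. We do not know whether the return in every run achieved in Theorem 1 extends to $N=2,3$, or whether it is compatible with the separation of Theorem 2.

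In conclusion, a single photon can enable the exact preparation of Fock-state superpositions that linear optics cannot otherwise approach, and can be recovered with certainty. The smallest example given here needs one balanced beam splitter, photon counting and a mixture of three Fock states.

\end{document}
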